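\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[margin=1in]{geometry}
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\def\d{\hbox{-}}
\newtheorem{thm}{}[section]

\title{Edge-colouring eight-regular planar graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seymour conjectured that a $d$-regular planar graph, with parallel edges allowed, is $d$-edge-colourable whenever at least $d$ edges leave every odd set of vertices. Chudnovsky, Edwards and Seymour deduced the case $d=8$ from the case $d=7$, using nineteen reducible configurations. We give a much shorter deduction, in which one counting lemma about cuts replaces most of the configurations and the case analysis that goes with them.
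\end{abstract}

\section{Introduction}

Tait~\cite{tait} showed that the four-colour theorem is equivalent to the $3$-edge-colourability of bridgeless cubic planar graphs. This paper is about the corresponding question for larger degrees.

Graphs are finite, and parallel edges and loops are permitted. For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$. Call $G$ {\em oddly $d$-edge-connected} if $|\delta(X)|\ge d$ whenever $|X|$ is odd. In a $d$-edge-colouring of a $d$-regular graph, each colour class is a perfect matching and so meets all these cuts. The condition is therefore necessary for such a colouring, and Seymour~\cite{seymour} proposed that for planar graphs it is sufficient.

\begin{thm}\label{conj}
{\bf Conjecture.} Every $d$-regular oddly $d$-edge-connected planar graph is $d$-edge-colourable.
\end{thm}

Lee~\cite{lee} has recently shown that this is equivalent to the normality of the cut polytopes of $K_5$-minor-free graphs. The following cases are known:
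\begin{itemize}
\item $d=3$, by the four-colour theorem~\cite{ah,ahk,rsst};
\item $d=4,5$, by Guenin~\cite{guenin};
\item $d=6$, by Dvo\v{r}\'ak, Kawarabayashi and Kr\'al'~\cite{dkk};
\item $d=7$, by Edwards and Kawarabayashi (see~\cite{edwards}), with a second proof in~\cite{ceks};
\item $d=8$, by Chudnovsky, Edwards and Seymour~\cite{ces}.
\end{itemize}
Our aim is a short proof of the last of these.

\begin{thm}\label{main}
Conjecture \ref{conj} holds for $d=8$.
\end{thm}

As in~\cite{ces}, we deduce this from the preceding case, whose proofs do not use \ref{main}. Apart from standard facts about plane graphs, it is the only result we quote.

\begin{thm}\label{seven}
{\rm\cite{edwards,ceks}} Every $7$-regular oddly $7$-edge-connected planar graph is $7$-edge-colourable.
\end{thm}

The framework is borrowed, and we reprove what we need of it. The cuts of \ref{cuts} are due to Guenin, and switching is used in~\cite{dkk} and~\cite{ces}. Doors, the initial charge, and statements \ref{basic}, \ref{cubic} and \ref{heavy} come from~\cite{ces}; and \ref{corner} and the inequality in the proof of \ref{triangles} are variants of results there.

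What is new is the way the cuts are combined with the discharging. In~\cite{ces}, nineteen configurations are proved reducible, and a long case analysis shows that one of them must occur. Here we bound the number of cuts that can leave a region through a given edge (\ref{count}). We then choose the discharging rules so that, with few exceptions, this bound is at most the charge that the edge contributes to the region. This depends on letting a region give charge away as soon as it has three doors, rather than four.

\section{Minimum counterexamples}

We record parallel edges by multiplicities. A {\em target} is a pair $(G,m)$, where $G$ is a simple graph drawn in the plane and $m$ assigns a positive integer to each edge, such that
\begin{itemize}
\item $m(\delta(\{v\}))=8$ for every vertex $v$; and
\item $m(\delta(X))\ge 8$ for every $X\subseteq V(G)$ with $|X|$ odd.
\end{itemize}
Here $m(F)=\sum_{e\in F}m(e)$, and we put $m(xy)=0$ if $x,y$ are nonadjacent. A {\em colouring} is a list of eight perfect matchings that covers each edge $e$ exactly $m(e)$ times, and a {\em counterexample} is a target with no colouring. An $8$-regular oddly $8$-edge-connected graph has no loops, so \ref{main} says that there is no counterexample.

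\begin{thm}\label{basic}
Let $(G,m)$ be a counterexample with as few vertices as possible. Then $|V(G)|\ge 6$, $G$ is three-connected, and $m(\delta(X))\ge 10$ whenever $|X|$ is odd and $3\le |X|\le |V(G)|-3$.
\end{thm}
\Proof
The components of $G$ are targets, so $G$ is connected, and $|V(G)|$ is even. Targets on two vertices have colourings. So do those on four, since complementary pairs of vertices then have equal multiplicities. Hence $|V(G)|\ge 6$.

Suppose that $X$ violates the last assertion. Since $m(\delta(X))$ is even, it equals eight. The subgraph induced on $X$ has an odd component, and all of $\delta(X)$ must leave that component; so, as $G$ is connected, $X$ induces a connected subgraph. So does its complement. Contracting either side, in the $8$-regular graph that $(G,m)$ represents, gives a smaller planar graph satisfying the hypotheses, which can therefore be coloured. In both colourings the eight edges of the cut get different colours. Thus the colourings can be made to agree and then combined, a contradiction.

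Finally, suppose that $V(G)$ is partitioned into nonempty sets $X,Y$ and $\{z_1,z_2\}$, with no edges between $X$ and $Y$. If $|X|,|Y|$ are odd, one of them is at least three, and yet $m(\delta(X))+m(\delta(Y))\le 16$. If they are even, then $m(\delta(X\cup\{z_1\}))+m(\delta(X\cup\{z_2\}))=16$. Both contradict the previous paragraph. This proves \ref{basic}.~\bbox

In such a counterexample, every region is bounded by a cycle, and two regions share at most one edge. If $e$ is an edge of a region $r$, the other region incident with $e$ is the region {\em across} $e$. Two edges {\em meet} if they share an end, and otherwise they are {\em disjoint}. An edge is {\em single}, {\em double} or {\em triple} if its multiplicity is one, two or three, and {\em heavy} otherwise. A {\em triangle} is a region with three edges. By \ref{basic}, two edges that meet have total multiplicity at most seven, and so do the three edges of a triangle.

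Let $x\d u\d v\d y$ be a path with $x,y$ on a common region. To {\em switch} on this path is to add one to $m(uv)$ and $m(xy)$, and subtract one from $m(xu)$ and $m(vy)$, creating or deleting edges as necessary. This preserves planarity and degrees, and changes each cut by at most two. By \ref{basic}, the result is a target.

The {\em score} of a target is the sum of $2^{m(xy)}$ over all unordered pairs of distinct vertices. Suppose that \ref{main} is false. For the rest of the paper, $(G,m)$ is a counterexample with as few vertices as possible and, subject to that, with maximum score. A path as above is {\em switchable} if switching on it increases the score, that is, if
$$2^{m(uv)}+2^{m(xy)}>2^{m(xu)-1}+2^{m(vy)-1}.$$
This holds in particular if $m(uv)\ge\max(m(xu),m(vy))$. Switching on a switchable path gives a target that has a colouring.

\begin{thm}\label{cubic}
If $uvw$ is a triangle, and $u$ has just one further neighbour $x$, then $m(ux)\ge m(uw)+m(vw)$.
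\end{thm}
\Proof
Let $k=m(vw)$. Since the triangle has total multiplicity at most seven, $m(ux)>k$. Switch $k$ times on $x\d u\d w\d v$. Each switch turns a counterexample into a counterexample, so \ref{basic} applies at every step. Indeed, a perfect matching containing $xv$ must contain $uw$, and replacing these two edges by $xu,vw$ in one matching of a colouring would undo the switch. In total the score increases by
$$(2^k-1)\left(2^{m(uw)}-2^{m(ux)-k}+2^{m(xv)}-1\right).$$
This cannot be positive, and so $m(ux)-k\ge m(uw)$. This proves \ref{cubic}.~\bbox

A single edge $e$ of a region $r$ is a {\em door} for $r$ if the region across $e$ has a single edge disjoint from $e$. A region is {\em rich} if it has at least three doors, and {\em poor} otherwise. In the next section we use \ref{seven} to find doors, and in the last two we show that they contradict Euler's formula.

\section{Guenin's cuts}

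A {\em bond} is a minimal nonempty set of the form $\delta(X)$. Its edges form a cycle of the dual graph, so we may think of it as passing from region to region, visiting none twice.

\begin{thm}\label{cuts}
Let $x\d u\d v\d y$ be switchable, and let $F_1,\ldots,F_8$ be a colouring of the target obtained by switching, with $xy\in F_8$. For $1\le j\le 7$, say that the edges in $F_j$ have colour $j$. Then for $1\le i\le 7$ there is a bond $Q_i=\delta(X_i)$ of $G$ such that
\begin{itemize}
\item $x,u\in X_i$ and $v,y\notin X_i$;
\item at least five edges of $Q_i$ have colour $i$, and each other colour is on exactly one edge of $Q_i$;
\item $uv$ has $m(uv)+1$ colours, and every other edge $e$ of $Q_i$ has $m(e)$ colours.
\end{itemize}
Moreover, $xu$ and $vy$ have $m(xu)-1$ and $m(vy)-1$ colours respectively.
\end{thm}
\Proof
Since $xy\in F_8$, $F_i$ is a perfect matching of $G$. Subtract one from $m$ on the edges of $F_i$, forming $p$ say. The $7$-regular graph with multiplicities $p$ is not $7$-edge-colourable, so by \ref{seven} it has an odd set $Y$ with $p(\delta(Y))<7$. Now $p(\delta(X))$ has the parity of $|X|$ for every $X$, and $\delta(Y)$ is a disjoint union of bonds of $G$. Hence one of these bonds, $Q_i=\delta(X_i)$ say, has $|X_i|$ odd and $p(Q_i)\le 5$. Neither side of it is a single vertex, so $m(Q_i)\ge 10$ by \ref{basic}, and $|F_i\cap Q_i|\ge 5$.

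Each of the seven matchings other than $F_i$ has an edge leaving $X_i$. Together they have at most $p(Q_i)+2\le 7$ such edges, since switching adds at most two to the cut. So each has exactly one, and switching adds exactly two. The latter means that $X_i$ separates $\{x,u\}$ from $\{v,y\}$, and we may assume it contains the first pair. The only edge of $F_8$ leaving $X_i$ is then $xy$, which gives the third assertion. The last holds since $xu,vy\notin F_8$. This proves \ref{cuts}.~\bbox

From now on a {\em colour} is one of $1,\ldots,7$. The {\em cost} of a subset of $Q_i$ is the number of colours other than $i$ that appear on it, and an edge of cost zero is {\em free}. A free edge is single, and has colour $i$ only. If $Q_i$ leaves a region $r$ by a free edge and the next edge is also free, then the first is a door for $r$, because two edges of the same colour are disjoint.

A {\em link} from a region $r$ to a region $s$ is a set consisting either of one edge incident with both, or of two edges of a triangle with $r$ and $s$ across them. No colour appears twice on a link. In the situation of \ref{cuts}, a link $L$ is a {\em probe} if it contains the middle edge of the path and is included in every $Q_i$. Probes arise in two ways.
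\begin{itemize}
\item If $x\d u\d v\d y$ is a switchable path in the boundary of $r$, then $\{uv\}$ is a probe. The second edge of $r$ in $Q_i$ is disjoint from $uv$.
\item Let $uvw$ be a triangle, and let $tu$ be the other edge at $u$ of the region across $uv$. If $t\d u\d w\d v$ is switchable, then $\{uv,uw\}$ is a probe, and $tu$ is in no $Q_i$.
\end{itemize}
Given a probe $L$, let $A$ be the set of the $m(L)+1$ colours on $L$, and let $B$ be the set of the other $6-m(L)$ colours. Then $Q_i\setminus L$ has at least four edges. Its cost is $6-m(L)$ if $i\in A$, and $5-m(L)$ if $i\in B$. If the cost is at most one, the first two or the last two of its edges are free. This gives:

\begin{thm}\label{ends}
Let $L$ be a probe from $r$ to $r'$ with $m(L)\ge 5$. Then each $Q_i$ contains a free edge that is a door for $r$ or for $r'$. If $m(L)=6$ or $i\in B$, it contains one for each.
\end{thm}

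\begin{thm}\label{corner}
If two edges of a triangle have total multiplicity five, then one of the regions across them has at least four doors. If the total is six, then both have at least seven.
\end{thm}
\Proof
Let the edges be $uv,uw$, with $m(uw)\ge m(uv)$, and let $t$ be as in the second kind of probe. Then $m(uw)\ge 3\ge \max(m(tu),m(vw))$, so $\{uv,uw\}$ is a probe. The doors given by \ref{ends} for different colours are different. This proves \ref{corner}.~\bbox

\begin{thm}\label{heavy}
Let $e$ be incident with regions $r,r'$. If $m(e)=6$, or if $m(e)=5$ and $r'$ has at most three doors, then $r$ has at least seven doors disjoint from $e$.
\end{thm}
\Proof
By \ref{corner}, $r$ is not a triangle. The three-edge path in its boundary with middle edge $e$ is switchable, so $\{e\}$ is a probe. If $m(e)=6$ the result follows from \ref{ends}, so let $m(e)=5$. Let $D$ consist of the doors for $r'$ and the doors for $r$ disjoint from $e$. It suffices to show that $|D|\ge 10$.

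Each member of $D$ has at most one colour. By \ref{ends}, every colour appears on $D$, and the colour in $B$ appears twice. So if $|D|\le 9$, then five colours of $A$ appear exactly once, and three of these appear on doors for the same region. Let them be $i,h,j$, in order along the path formed by the boundary of that region with $e$ deleted. Then $Q_h$ contains the door of colour $h$, and so it separates the doors of colours $i$ and $j$. The only edge of $Q_h$ with colour $i$ or $j$ is $e$, which has both. We may therefore exchange $i$ and $j$ on the edges with both ends in $X_h$. In the new colouring one of $i,j$ does not appear on $D$, contrary to \ref{ends}. This proves \ref{heavy}.~\bbox

Now we come to the counting lemma. We use a probe $L$ from $r$ to $r'$ in one of two ways, each of which defines a set $I$ of colours and a number $b$.
\begin{itemize}
\item We may {\em keep all colours}. Then $I=\{1,\ldots,7\}$ and $b=6-m(L)$.
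\item We may {\em discard} each colour $i$ such that the first two edges of $Q_i\setminus L$, starting from $r'$, are free. Then $I$ is the set of remaining colours, and $b=5-m(L)$. The number of colours discarded is at most the number of doors for $r'$.
\end{itemize}
For a set $P$ of edges, let $N(P)$ be the number of $i\in I$ with $P\subseteq Q_i$.

\begin{thm}\label{count}
Let $L$ be a probe from $r$ to $r'$, used in either way. Let $P$ be a link from $r$ to a region $s$, leaving $r$ by an edge not in $L$.
\begin{itemize}
\item If $m(P)\ge b+2$, then $N(P)=0$.
\item If $m(P)=b+1$, or some colour of $A$ appears on $P$, then $N(P)\le 1$.
\item If $m(P)=b$, then $N(P)$ is at most one or at most the number of doors for $s$.
\end{itemize}
\end{thm}
\Proof
Let $c=0$ if we keep all colours, and $c=1$ otherwise. Let $i\in I$ with $P\subseteq Q_i$. Since $Q_i$ has at least five edges of colour $i$, the links $L,P$ are disjoint, and $R=Q_i\setminus(L\cup P)$ runs from $r'$ to $s$. It has at least three edges, and at least four unless $i$ appears on both $L$ and $P$. Its first two edges have cost at least $c$. Its total cost is at most $c+b-m(P)$, or one more than this if $i$ appears on both $L$ and $P$.

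Hence $m(P)\le b+1$, with equality only if some colour of $A$ appears on $P$. Such a colour appears twice on $Q_i$, and so must be $i$. This proves the first two assertions. If $m(P)=b$ and no colour of $A$ appears on $P$, then $R$ has at least four edges and cost at most $c$. Its last two edges are therefore free, and give a door for $s$ of colour $i$. This proves \ref{count}.~\bbox

\section{Discharging}

Give each region the charge $\sum(4-m(e))$, summed over its edges. The total is $8|E(G)|-8|V(G)|$, so by Euler's formula the average charge is less than eight. For each edge $e$ of each region $r$, let $r$ send charge across $e$ as follows.
\begin{itemize}
\item[{\bf 1:}] If $r$ is rich, and $e$ is triple, or is single and not a door for $r$, send $1$.
\item[{\bf 2:}] If $r$ is rich and $e$ is double, then for each of the two edges $f$ of $r$ that meet $e$, send $1$ if $m(f)\le 3$, and $1/2$ if $m(f)=4$.
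\item[{\bf 3:}] If $r$ has at least four doors and $m(e)=4$, then for each of the two edges $f$ of $r$ that meet $e$, send $1/2$ unless $f$ is triple.
\item[{\bf 4:}] If $m(e)=5$ and the region across $e$ has at most three doors, send $1$.
\end{itemize}
By \ref{heavy}, only rich regions send anything under these rules. We then apply one more.
\begin{itemize}
\item[{\bf 5:}] Each triangle whose charge is now less than eight takes what it lacks, in equal parts, from the poor regions across its edges of least multiplicity.
\end{itemize}
We shall see in \ref{debt} that such regions exist. To prove \ref{main}, it suffices to show the following.

\begin{thm}\label{final}
Every region ends with charge at least eight.
\end{thm}

We begin with what the rules deliver. A double edge $e$ of a region $r$ is {\em short} if the region $s$ across it is rich but sends less than $1$ across it. In that case $s$ has an edge of multiplicity five at one end of $e$, and a heavy edge at the other. So at either end, the other edge $f$ of $r$ is single or double. If the heavy edge at that end has multiplicity five, or if $f$ is double, then the end has degree three, and by \ref{cubic} the region across $f$ is not a triangle.

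\begin{thm}\label{receive}
Let $e$ be an edge of a triangle, not short, and let $s$ be the region across it. If $s$ has at least four doors, or $s$ is rich and $e$ is not heavy, then $s$ sends at least $1$ across $e$.
\end{thm}
\Proof
A triangle has no two disjoint edges, so $e$ is not a door for $s$. If $m(e)=4$, no triple edge of $s$ meets $e$, since their common end would have degree three and violate \ref{cubic}. The result now follows from the rules. This proves \ref{receive}.~\bbox

\begin{thm}\label{debt}
Let $t$ be a triangle with charge less than eight after rules 1--4. Then rule 5 can be applied to $t$. If $t$ takes charge across $e$, then it takes at most $1$, and either
\begin{itemize}
\item $m(e)\le 2$, and the other two edges of $t$ have multiplicity at least two; or
\item $t$ has two single edges, with poor regions across both, its third edge has multiplicity at least three, and $t$ takes at most $1/2$ across $e$.
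\end{itemize}
Also, if all edges of $t$ are double and one has a rich region across it, then $t$ takes at most $1/2$ across $e$.
\end{thm}
\Proof
Let $k$ be the total multiplicity of $t$. Initially $t$ lacks $k-4$, so $5\le k\le 7$. An edge of $t$ can be short only if the multiplicities are $(2,2,1)$. We use \ref{corner} and \ref{receive} throughout.

If the multiplicities are $(2,2,1)$, $(3,2,1)$, $(3,3,1)$ or $(4,2,1)$, then $t$ receives at least $k-5$ across its two larger edges. So it lacks at most $1$, and the region across its single edge is poor.

A triangle with multiplicities $(5,1,1)$ receives $1$ across each edge, and one with $(4,1,1)$ receives $1$ across its heavy edge or across both single edges. So if $t$ has two single edges, it lacks at most $1$, and both regions across them are poor.

In the case $(2,2,2)$, each rich region across an edge sends at least $1$. So $t$ takes $2/3$ from each of three poor regions, or at most $1/2$ from each of two.

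In the case $(3,2,2)$, no vertex of $t$ has degree three, by \ref{cubic}. Thus no heavy edge is incident with a vertex of $t$, and a rich region across a double edge sends $2$. Either the region across the triple edge is rich, or both the others are. Hence both regions across the double edges are poor, and $t$ takes $1$ from each. This proves \ref{debt}.~\bbox

\begin{thm}\label{rich}
Every rich region ends with charge at least eight.
\end{thm}
\Proof
Let $r$ be rich; it sends nothing under rule 5. Suppose first that it has exactly three doors. By \ref{heavy} it has no edge of multiplicity six, sends nothing across heavy edges, and receives $1$ across each edge of multiplicity five. Across any other edge $e$ it sends at most $4-m(e)$, and across a door it sends nothing. So it keeps at least nine.

Now let $r$ have at least four doors. Attribute what it sends across an edge to the two ends of that edge: equally under rules 1 and 4, and to the end shared with $f$ under rules 2 and 3. If $e,f$ are the edges of $r$ at a vertex $v$, let $\lambda(e)$ be $m(e)$ plus twice the amount sent across $e$ and attributed to $v$, and define $\lambda(f)$ similarly. The final charge of $r$ is at least the sum over $v$ of $4-(\lambda(e)+\lambda(f))/2$. From the rules:
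\begin{itemize}
\item $\lambda(e)=1$ for a door, $\lambda(e)=2$ for any other single edge, and $\lambda(e)=4$ for a triple edge;
\item if $e$ is double, then $\lambda(e)$ is $4$, $3$ or $2$ according as $m(f)\le 3$, $m(f)=4$ or $m(f)=5$;
\item if $m(e)=4$, then $\lambda(e)=4$ when $f$ is triple, and $\lambda(e)=5$ otherwise;
\item if $m(e)\ge 5$, then $\lambda(e)\in\{5,6\}$.
\end{itemize}
Since $m(e)+m(f)\le 7$, every term of the sum is nonnegative. The term at $v$ is at least the number of doors among $e,f$, except when one is a door and the other has $\lambda=6$, and then it is $1/2$. If this exception never occurs, each door accounts for at least two. If it occurs, then $r$ has at least eight doors by \ref{heavy}, and each accounts for at least one. This proves \ref{rich}.~\bbox

\section{Poor regions}

It remains to prove \ref{final} for a poor region $r$. An edge $f$ of $r$ is {\em taxed} if $r$ sends charge across it under rule 5. In that case $m(f)\le 2$, and the region across $f$ is a poor triangle. Let $n(f)=m(f)+1$ if $f$ is taxed, and $n(f)=m(f)$ otherwise. We write $N(f)$ for $N(\{f\})$.

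\begin{thm}\label{exit}
Let $L$ be a probe from $r$, used in either way, and let $f\notin L$ be an edge of $r$. Then
$$N(f)\le\max(0,\,b+2-n(f)),$$
unless $n(f)<b$, or $n(f)=b$ and the region across $f$ is rich.
\end{thm}
\Proof
If $f$ is not taxed, apply \ref{count} to $\{f\}$. If it is taxed, each $Q_i$ containing $f$ includes one of the two links $P$ that start with $f$ and pass through the triangle across it. By \ref{debt}, either both have $m(P)\ge n(f)+1$, or one has $m(P)=n(f)$ and ends in a poor region while the other has $m(P)\ge n(f)+2$. Apply \ref{count} to both and add. This proves \ref{exit}.~\bbox

\begin{thm}\label{triangles}
Every poor triangle ends with charge at least eight.
\end{thm}
\Proof
Let $r=uvw$ be a poor triangle. By rule 5 we may assume that it sends charge across $uv$ to a triangle $r'=uvx$. Call $uw,vw,ux,vx$ the {\em outer} edges.

Suppose first that some outer edge $e$ is short, and let $u$ be its end on $uv$. The rich region across $e$ has a heavy edge at $u$. If $u$ has degree three, this edge lies in the triangle not containing $e$, contrary to \ref{cubic}. So the edges at $u$ have multiplicities $2,1,1,4$, and the edge of multiplicity five is at the other end of $e$. The triangle containing $e$ therefore has multiplicities $(2,1,1)$. It starts with charge eight, so it is $r$, and $r'$ has two single edges. Now $r$ receives $1/2$ across $e$, sends at most $1/2$ across $uv$ by \ref{debt}, and has no triangle across its third edge. Thus we may assume that no outer edge is short.

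For an outer edge $f$, let $\ell(f)$ be $m(f)$, minus what its triangle receives across $f$ under rules 1--4, plus anything that $r$ sends across $f$. Before rule 5, $r'$ lacks $m(uv)+\ell(ux)+\ell(vx)-4$. Hence $r$ ends with at least $16-2m(uv)-\sum\ell(f)$, summed over the outer edges. By the symmetry between $u$ and $v$, it suffices to show that
$$\ell(uw)+m(uv)+\ell(vx)\le 4.$$

Suppose that $w\d v\d x\d u$ is switchable. Then $\{uv,vx\}$ is a probe from $r$, and every $Q_i$ contains $uw$. If the region across $vx$ has at least four doors, keep all colours, and note that $\ell(vx)\le m(vx)-1$ by \ref{receive}. Otherwise, discard. In both cases $N(uw)=|I|\ge 4$ and $b\le 5-m(uv)-\ell(vx)$. By \ref{exit}, either $n(uw)\le b-1$, or $m(uw)=b$ and $uw$ is not taxed. In the second case the region across $uw$ has at least four doors by \ref{count}, and so sends at least $1$. Either way $\ell(uw)\le b-1$, as required.

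We may therefore assume that
$$2^{m(uw)}+2^{m(vx)}\le 2^{m(vw)-1}+2^{m(ux)-1}.$$
Then $w\d u\d x\d v$ is switchable. For this path, every $Q_i$ contains $ux,uv,vw$, so these edges carry $m(ux)+m(uv)+m(vw)+1$ different colours. Each of $uw,vx$ meets all three of them. If one of $uw,vx$ is not single, it has a further colour, and so $m(ux)+m(vw)\le 4$. But then the right side above is at most five and the left side is at least six. So $uw,vx$ are single. So is $uv$, since it has least multiplicity in $r'$; and $\ell(uw)+m(uv)+\ell(vx)\le 2+1+1$. This proves \ref{triangles}.~\bbox

\begin{thm}\label{long}
Every poor region with at least four edges ends with charge at least eight.
\end{thm}
\Proof
Suppose that $r$ is such a region and does not. The {\em value} of an edge $f$ of $r$ is $4-m(f)$, plus what $r$ receives across $f$, minus what it sends across $f$. Thus the values sum to less than eight. The {\em neighbours} of an edge are the two edges of $r$ that meet it.

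By \ref{heavy} and rule 4, heavy edges have nonnegative value, and no two of them meet. Any other edge $f$ has value at least $4-n(f)\ge 1$. Its value is at least two unless it is a taxed double edge, or a triple edge with a poor region across it. Call an edge {\em good} if its value is at least three. There are at most two good edges, and they are single or double. Call an edge {\em paid} if it has multiplicity four and the region across it has at least four doors.

\claim{1}{The value of a paid edge $e$ is at least half the number of its neighbours that are not good.}
Suppose that rule 3 sends nothing for one end of $e$. The other edges at that end are a triple edge $h$ of the region across $e$, and a single edge $g$ of $r$. If the region containing $g,h$ is a triangle, then it has multiplicities $(3,1,1)$ by \ref{cubic}, and receives all it lacks across $h$. So $g$ is not taxed, and hence is good. This proves (1).

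\bigskip
An {\em exit} of a probe $L$ from $r$ is an edge of $r$ that belongs to some $Q_i\setminus L$. Each $Q_i$ contains exactly one exit, so the sum of $N(f)$ over the exits is $|I|$.

\claim{2}{Suppose that some edge $e$ of $r$ is paid, or is not heavy and has value less than two. Then for any probe from $r$ with $b\in\{1,2\}$, each exit $f$ has value at least $N(f)$, unless $f$ is good and has no colour in $A$.}
First we show that $r$ has no short edge. If it has one, then one neighbour of that edge is single and not taxed. Either the same holds for the other neighbour, or the short edge has value $5/2$ and the other neighbour has value at least two. So these three edges have total value at least $15/2$, and $e$ is not among them. Hence $e$ has value less than $1/2$. By (1) it has two good neighbours, and this raises the total to at least eight, a contradiction.

By \ref{exit}, the value of $f$ is at least $N(f)$ unless $f$ is an untaxed single edge, or a double edge with a rich region across it. Such an edge is good, since it is not short. If it has a colour in $A$, then $N(f)\le 1$ by \ref{count}. This proves (2).

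\claim{3}{If $e$ is heavy, there is a good edge $g$ disjoint from $e$ such that no triple edge of $r$ meets both $e$ and $g$. If $e$ is not paid, $g$ can be chosen single, with a rich region across it.}
The path formed by $e$ and its neighbours is switchable, so $\{e\}$ is a probe whose exits are disjoint from $e$. The neighbours have total value at least two, so the exits have total value less than six. If $e$ is paid, keep all colours. Then $b=2$ and $|I|=7$, and by (2) some exit $g$ is good and has no colour in $A$.

If $e$ is not paid, keep all colours if $m(e)=5$, and discard if $m(e)=4$. Then $b=1$ and $|I|\ge 4$. By \ref{exit} and \ref{count}, $N(f)$ is at most two-thirds of the value of $f$, unless $f$ is single, has a rich region across it, and has no colour in $A$. So some exit $g$ has these three properties, and it is good.

Finally, if $e$ has a triple neighbour, then $m(e)=4$ and $|B|=2$. That neighbour has two colours, neither in $A$, so it has both colours of $B$ and cannot meet $g$. This proves (3).

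\claim{4}{If $e$ is triple, with value less than two and with no heavy neighbour, then some good edge is disjoint from $e$.}
Again $\{e\}$ is a probe whose exits are disjoint from $e$, and they have total value less than five. Discard. Since the region across $e$ is poor, $|I|\ge 5$; and $b=2$. So (4) follows from (2).

\claim{5}{If $e=uv$ is a taxed double edge, and its neighbour $tu$ is not heavy, then some good edge is not incident with $u$.}
Let $uvw$ be the triangle across $e$; its multiplicities are $(2,2,2)$ or $(3,2,2)$. Take any probe consisting of $e$ and a second edge of this triangle, and keep all colours. Then $b\in\{1,2\}$, and the exits have total value less than seven. By (2), some exit $g$ is good and has no colour in $A$. It remains to find such a probe for which $g\ne tu$.
\begin{itemize}
\item If $m(uw)\ge\max(m(tu),m(vw))$, use the path $t\d u\d w\d v$. Then $tu$ is not an exit.
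\item If $m(vw)=3$, use $t'\d v\d w\d u$, where $t'v$ is the other neighbour of $e$; note that $m(t'v)\le 3$. Then $|B|=1$. The edge $uw$ has one colour and meets both edges of the probe, so it has the colour in $B$. Hence $g$ does not meet $uw$.
\item Otherwise the triangle has three double edges and $tu$ is triple, so $tu$ is not good. The fourth edge $t''u$ at $u$ is single, and we use $t''\d u\d v\d w$.
\end{itemize}
This proves (5).

\bigskip
Now we count the good edges. If there are none, then (3), (4) and (5) show in turn that $r$ has no heavy edge, no triple edge of value less than two, and no taxed double edge. So every value is at least two, a contradiction.

Suppose that there is exactly one good edge $g$, and let $f$ be a neighbour of it. By (3) and (5), $f$ is neither heavy nor a taxed double edge. If $f$ is triple and has value less than two, then it has a heavy neighbour by (4), contrary to (3). So $g$ and its neighbours have total value at least seven. All other edges of $r$ are therefore heavy, and so there is just one, $e$ say. If $e$ is paid, it has value one by (1). If not, then by (3), $g$ is single with a rich region across it. It is not a door for that region, since $e$ is the only edge of $r$ disjoint from $g$; so it has value four. In both cases the total is at least eight, a contradiction.

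Thus there are two good edges $g,g'$. The remaining edges have total value less than two, so at most one of them is not heavy. By (3), no heavy edge meets both $g$ and $g'$, and so each path formed by the remaining edges contains an edge that is not heavy. Hence $g,g'$ meet, and the rest of the boundary consists of an edge $h$ that is double or triple, and one or two heavy neighbours of $h$. Neither of $g,g'$ is disjoint from a single edge of $r$. So if some heavy edge is not paid, then one of $g,g'$ has value four by (3), and the total is at least eight.

Consequently the heavy edges are paid, and each has value at least $1/2$ by (1). So there is only one, $e$ say. By (3), $h$ is not triple, and so it is a taxed double edge. The common end of $e$ and $h$ then has degree three. By \ref{cubic}, the triangle across $h$ has three double edges, and one of them lies on the rich region across $e$. By \ref{debt}, $h$ has value at least $3/2$, and the total is at least $6+1/2+3/2=8$, a contradiction. This proves \ref{long}.~\bbox

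Together, \ref{rich}, \ref{triangles} and \ref{long} prove \ref{final}, and hence \ref{main}.

The argument has no room to spare on regions with four edges. For general $d$, a probe bounds the total multiplicity of two opposite edges by $d-2$, and a payment of one across each lowers this to $d-4$, whereas Euler's formula asks for $d/2$. These agree when $d=8$. A proof for $d=9$ along the same lines would seem to need larger payments, and we make no claim about that case.

\end{document}
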